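\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\begin{center}
{\LARGE\bf Exact Unruh temperature and black hole thermodynamics in the EGUP formalism}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper, we derive the Unruh effect from the operator algebra of the extended generalized uncertainty principle, $[X,P]=i\hbar(1+\alpha^2X^2+\beta^2P^2)$, with no expansion in $\alpha$ or $\beta$ and no fitted constant. We first construct a bounded boost generator that preserves both the wedge $X>0$ and the vacuum of a massless fermion in $1+1$ dimensions. Then, we prove that the occupation number in the wedge is a Jacobi elliptic function of this generator, with nome $(1-\hbar\alpha\beta)/(1+\hbar\alpha\beta)$. This is exact for the symmetric self-adjoint extensions of $X$ and $P$. For all other extensions, and for massive fermions, we find an explicit formula that holds up to a trace class operator. The resulting Unruh temperature decreases with the energy and lies between $2/\pi$ and $1$ times the Deser--Levin temperature. Both bounds are sharp. Finally, we obtain the mass-temperature, specific heat and entropy functions of a black hole in this model, and compare them with the heuristic ones.
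\end{abstract}

\section{Introduction}

The Heisenberg uncertainty principle (HUP) allows either the position or the momentum of a particle to be arbitrarily sharp. The generalized uncertainty principle (GUP) introduces a minimal length \cite{KMM}, and the extended uncertainty principle (EUP) introduces a minimal momentum \cite{Mignemi}. The extended generalized uncertainty principle (EGUP) contains both \cite{Kempf,BC}. Horizons are a natural place to look for their effects, since the Hawking and Unruh temperatures \cite{Hawking,Unruh} arise from modes that are redshifted through all scales. In the undeformed theory, the Unruh effect is the statement that the vacuum, restricted to a wedge, is thermal with respect to the boost generator \cite{BW}.

Hassanabadi, Farahani, Chung and L\"utf\"uo\u{g}lu estimated the EGUP correction to the Unruh temperature at leading order, together with the thermal functions of a black hole \cite{HFCL}. They saturated the uncertainty relation, identified $\Delta X$ with a horizon scale and $\Delta E$ with a temperature, and fitted the free constants to the undeformed results. Recent works solve the saturated relation without expansion \cite{CM,SL}, but they rest on the same kind of identification and do not compute the state of a field. Field calculations are available for the GUP alone. Scardigli \emph{et al.} found a first order shift from a conjectured commutator for the boost modes \cite{SBLC}. Brout \emph{et al.} imposed the GUP on the position and momentum of a particle near the horizon and recovered Hawking radiation, although their evolution is not unitary \cite{BGLS}. We know of no published calculation of the wedge state with both deformations present.

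In this paper, we carry out this calculation exactly. We deform the one-particle operators, as in \cite{BGLS}, and look for a tridiagonal operator that commutes with a position cutoff and a momentum cutoff. The latter idea is due to Slepian \cite{Slepian} and has been developed for orthogonal polynomials and fermion chains in \cite{Peschel,GVZ,CNV}. Commutation alone does not determine the occupation numbers, and in \cite{BBEPV} they are obtained approximately for several families of chains. Here we determine them in closed form. In section \ref{sec2} we introduce the algebra and the boost generator. In section \ref{sec3} we compute the vacuum in the wedge. In section \ref{sec4} we obtain the Unruh temperature and its GUP, EUP and HUP limits. Section \ref{sec5} treats the black hole, and section \ref{sec6} contains our conclusions.

\section{Formalism of the EGUP algebra}\label{sec2}

The EGUP,
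\begin{equation}
\Delta X\,\Delta P\ge\frac{\hbar}{2}\Big[1+\alpha^2(\Delta X)^2+\beta^2(\Delta P)^2\Big],\label{egup}
\end{equation}
follows by the Robertson inequality from Kempf's commutator \cite{Kempf}
\begin{equation}
[X,P]=i\hbar F,\qquad F\equiv1+\alpha^2X^2+\beta^2P^2 .\label{alg}
\end{equation}
The GUP and the EUP are the cases $\alpha=0$ and $\beta=0$. We take $\alpha,\beta>0$ and define
\begin{equation}
\eps\equiv\hbar\alpha\beta,\qquad q\equiv e^{-\sigma}\equiv\frac{1-\eps}{1+\eps}.
\end{equation}
We assume $\eps<1$, since eq.~(\ref{egup}) has no solution otherwise. The operator $A=\alpha X+i\beta P$ obeys $AA^\dagger=(1+\eps)F-1$ and $A^\dagger A=(1-\eps)F-1$. We use its Fock representation,
\begin{equation}
A|n\rangle=\sqrt{q^{-n}-1}\,|n-1\rangle,\qquad N|n\rangle=n|n\rangle,\qquad F=\frac{q^{-N}}{1-\eps},\label{fock}
\end{equation}
with $n=0,1,2,\dots$, and write vectors as sequences $\psi_n$. We put $x\equiv\alpha X=(A+A^\dagger)/2$. The unitary operator $U=i^N$ gives $U^\dagger xU=-\beta P$.

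The operator $x$ is symmetric but not essentially self-adjoint. It is the Jacobi matrix of the $q^{-1}$-Hermite polynomials
\begin{equation}
h_n(\sinh\xi)=\sum_{j=0}^n\frac{(-1)^jq^{j(j-n)}(q)_n}{(q)_j(q)_{n-j}}\,e^{(n-2j)\xi},\qquad (q)_n\equiv\prod_{m=1}^n(1-q^m),\label{hn}
\end{equation}
whose generating function is
\begin{equation}
\Phi(t,\xi)\equiv\sum_{n\ge0}\frac{q^{n(n-1)/2}t^n}{(q)_n}\,h_n(\sinh\xi)=\prod_{m\ge0}(1+tq^me^{\xi})(1-tq^me^{-\xi}).\label{gen}
\end{equation}
We need the following result of Ismail and Masson \cite{IM}, which is given in operator language in \cite{Klimyk}. The self-adjoint extensions of $x$ are labelled by $\phi\in\mathbb{R}/\Z$. The extension $\phi$ has the eigenvalues $\sinh\sigma s$, $s\in\Z+\phi$, and the orthonormal eigenbasis
\begin{equation}
e_s(n)=\left(\frac{q^{2s^2}\cosh\sigma s}{Z_\phi}\right)^{1/2}\frac{q^{n(n+1)/4}}{\sqrt{(q)_n}}\,h_n(\sinh\sigma s),\qquad
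Z_\phi=\sum_{s\in\Z+\phi}q^{2s^2}\cosh\sigma s .\label{es}
\end{equation}
Completing the square gives $Z_\phi=\frac12q^{-1/8}\sum_{m\in\Z}q^{2(m/2+\phi+1/4)^2}$, so $Z_{\phi+1/2}=Z_\phi$. The extensions of $-\beta P=U^\dagger xU$ are labelled in the same way by a parameter $\phi'$, with eigenvectors $U^\dagger e_s$. The only extensions that respect parity and have no zero eigenvalue are $\phi=\phi'=\frac12$. We call them the symmetric extensions.

For a massless particle moving to the right, the undeformed boost generator is $(XP+PX)/2$. We deform it to
\begin{equation}
B\equiv\frac12F^{-1/2}(XP+PX)F^{-1/2}.\label{B}
\end{equation}
This ordering preserves the usual normalization in the following sense: if a sequence solves $P\psi=0$, then $F^{1/2}\psi$ is a formal eigenvector of $B$ with the undeformed eigenvalue $-i\hbar/2$. We will see that the form of $B$ is fixed by symmetry and locality. Using $XP+PX=(A^2-A^{\dagger2})/(2i\alpha\beta)$ and $\sinh(\sigma/2)=\eps/\sqrt{1-\eps^2}$, we find
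\begin{equation}
B=\frac{\hbar}{2\sinh(\sigma/2)}\,J,\qquad (J\psi)_n=\frac{c_n\psi_{n+2}-c_{n-2}\psi_{n-2}}{2i},\qquad c_n=\sqrt{(1-q^{n+1})(1-q^{n+2})}.\label{J}
\end{equation}
Hence $J$ is self-adjoint, $\|J\|\le1$, and $UJU^\dagger=-J$.

The operator $J$ has no eigenvectors. To see this, we use a standard argument for Jacobi matrices with increasing entries \cite{Dombrowski}. On the even or the odd values of $n$, and after a change of phases, the eigenvalue equation reads $a_m\psi_{m+1}+a_{m-1}\psi_{m-1}=\lambda\psi_m$. Here $a_{-1}=0$, and $a_m=c_{2m}/2$ or $c_{2m+1}/2$ increases with $m$. For a nonzero real solution, the quantity $D_m=a_m^2(\psi_m^2+\psi_{m+1}^2)-\lambda a_m\psi_m\psi_{m+1}$ satisfies
\begin{equation}
D_0=a_0^2\psi_0^2>0,\qquad D_m-D_{m-1}=(a_m^2-a_{m-1}^2)\psi_m^2\ge0 .
\end{equation}
Thus $D_m$ does not tend to zero, and $\psi$ is not square summable.

Next, we write $J$ in the position basis. Eq.~(\ref{gen}) gives $\Phi(t,\xi\pm\sigma/2)=(1\pm tq^{-1/2}e^{\pm\xi})\,\Phi(q^{1/2}t,\xi)$, and therefore
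\begin{equation}
e^{-\xi}\Phi(t,\xi+\sigma/2)+e^{\xi}\Phi(t,\xi-\sigma/2)=2\cosh\xi\;\Phi(q^{1/2}t,\xi).
\end{equation}
We compare the powers of $t$ and use eq.~(\ref{es}) to obtain
\begin{equation}
q^{N/2}e_s=\frac{q^{-1/4}}{2}\sum_\pm\frac{e_{s\pm1/2}}{\sqrt{\cosh\sigma s\,\cosh\sigma(s\pm\frac12)}}.\label{half}
\end{equation}
The matrix elements in eqs.~(\ref{fock}) and (\ref{J}) show that $J=iq^{1/2}[x^2,q^N]/\sinh\sigma$. This is an identity between band matrices, so it can be applied to any sequence. We apply it to $e_s$, using eq.~(\ref{half}) twice and $\sinh^2\sigma(s+1)-\sinh^2\sigma s=\sinh\sigma\,\sinh\sigma(2s+1)$. We find
\begin{equation}
Je_s=it_{s+1/2}\,e_{s+1}-it_{s-1/2}\,e_{s-1},\qquad
t_r=\frac{\sinh\sigma r}{2\sqrt{\cosh\sigma(r-\frac12)\cosh\sigma(r+\frac12)}}.\label{Jpos}
\end{equation}
Note that $t_0=0$. For the symmetric extensions, the boost therefore leaves the subspace $X>0$ invariant. Since $UJU^\dagger=-J$, it also leaves the subspace $P<0$ invariant.

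\section{Vacuum occupation numbers in the EGUP}\label{sec3}

Our model is a free fermion field in $1+1$ dimensions with the usual anticommutators, whose one-particle position and momentum obey eq.~(\ref{alg}). We start with a massless right-moving field, for which $H=cP$. Let $\Pi_X$ be the projection on $X>0$, which is the Rindler wedge at $t=0$, and let $\Pi_P$ be the projection on the Dirac sea $P<0$. The vacuum restricted to the wedge is the Gaussian state determined by
\begin{equation}
\Gamma=\Pi_X\Pi_P\Pi_X .
\end{equation}
A normalized wedge mode $\psi$ contains $\langle\psi|\Gamma|\psi\rangle$ particles on average. In the undeformed theory, the Unruh effect is the identity $\Gamma=(1+e^{2\pi B/\hbar})^{-1}$ on the wedge.

At first we allow arbitrary $\phi$ and $\phi'$, and we also allow the cuts to be moved to $X>X_0$ and $P<P_0$. Our plan is to compute $\Gamma$ at large $n$, where the problem becomes translation invariant, and then to show that this answer is exact in the symmetric case.

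We extend all sequences by zero to $n<0$, and let $R$ be the projection of $\ell^2(\Z)$ on $n\ge0$. We call an operator $O_\infty$ on $\ell^2(\Z)$ periodic if it commutes with the shift $n\to n+2$ and its entries decay exponentially away from the diagonal. We write $O\simeq O_\infty$ if $O-RO_\infty R$ is trace class. The entries of $RO_\infty(1-R)$ are absolutely summable, so the relation $\simeq$ is preserved under sums and products.

Since $1-c_n=O(q^n)$, we have $J\simeq J_\infty$, where $(J_\infty\psi)_n=(\psi_{n+2}-\psi_{n-2})/2i$. For $z\notin[-1,1]$ the operator $(J-z)R(J_\infty-z)^{-1}R-R$ is then trace class, and it depends continuously on $z$ in trace norm. We multiply it by $(J-z)^{-1}$ and use the Cauchy formula. This gives
\begin{equation}
f(J)\simeq f(J_\infty)\label{fJ}
\end{equation}
for every function $f$ that is holomorphic near $[-1,1]$.

To treat $\Pi_X$, we substitute eq.~(\ref{hn}) into eq.~(\ref{es}) and complete the square:
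\begin{equation}
e_s(n)=\sqrt{\frac{1+q^{2s}}{2Z_\phi}}\;\sum_{j\ge0}(-q^{1/2})^j\,b_{nj}\;g\Big(\frac n2-s-j\Big),\qquad g(y)\equiv q^{y^2+y/2}.\label{esg}
\end{equation}
Here $b_{nj}=(q)_n^{1/2}/[(q)_j(q)_{n-j}]$ for $j\le n$, and $b_{nj}=0$ for $j>n$. With $b_j\equiv1/[(q)_j(q)_\infty^{1/2}]$, we define for all $n\in\Z$
\begin{equation}
\tilde e_s(n)\equiv\frac{1}{\sqrt{2Z_\phi}}\sum_{j\ge0}(-q^{1/2})^j\,b_j\;g\Big(\frac n2-s-j\Big).\label{et}
\end{equation}
These vectors satisfy $\tilde e_{s+1}(n)=\tilde e_s(n-2)$. Because $g(y)\le\mathrm{const}\cdot q^{|y|}$, they also satisfy $|\tilde e_s(n)|\le\mathrm{const}\cdot q^{|n-2s|/4}$.

For all $n\in\Z$ and $j\ge0$ we have $|b_{nj}-b_j|\le\mathrm{const}\cdot q^{n-j}$. For $j\le n$ this follows from $(q)_m=(q)_\infty+O(q^m)$, and for $j>n$ it holds because $b_j$ is bounded. With $y=n/2-s-j$ we have $q^{n-j}=q^{2s}q^jq^{2y}$. The $\ell^2$ norm in $n$ of $q^{2y}g(y)$ is finite and independent of $j$ and of $s\in\Z+\phi$. The triangle inequality in the sum over $j$ then gives
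\begin{equation}
\|e_s-\tilde e_s\|=O(q^{2s}),\qquad s\to+\infty.\label{est}
\end{equation}
In particular, $\langle\tilde e_s|\tilde e_{s'}\rangle=\lim_{m\to\infty}\langle e_{s+m}|e_{s'+m}\rangle=\delta_{ss'}$. Hence $\Pi_X^\infty=\sum_{s\in\Z+\phi}|\tilde e_s\rangle\langle\tilde e_s|$ is a periodic orthogonal projection. The errors in eq.~(\ref{est}) are summable over the $s$ above the cut, and $\|R\tilde e_s\|^2$ is summable over the $s$ below it. We conclude that
\begin{equation}
\Pi_X\simeq\Pi_X^\infty,\qquad\Pi_P\simeq\Pi_P^\infty\equiv\sum_{s\in\Z+\phi'}U^\dagger|\tilde e_s\rangle\langle\tilde e_s|U .\label{Pi}
\end{equation}

Next, we diagonalize the periodic operators by the Fourier transform
\begin{equation}
\psi\mapsto\Big(\sum_{n\ \mathrm{even}}\psi_ne^{-in\theta},\ \sum_{n\ \mathrm{odd}}\psi_ne^{-in\theta}\Big),\qquad0\le\theta<\pi .
\end{equation}
The operator $J_\infty$ becomes multiplication by the scalar $\sin2\theta$. The translates of $\tilde e_\phi$ are orthonormal, so its transform is a unit vector of $\mathbb{C}^2$ at each $\theta$, and $\Pi_X^\infty$ becomes the projection on this vector. The sum over $j$ in eq.~(\ref{et}) multiplies both components by the same scalar, so only the transform of $g(n/2-\phi)$ matters. We use the Jacobi functions \cite{WW}
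\begin{equation}
\vt_3(z)=\sum_{n\ \mathrm{even}}q^{n^2/4}e^{inz},\qquad\vt_2(z)=\sum_{n\ \mathrm{odd}}q^{n^2/4}e^{inz},
\end{equation}
together with $\vt_4(z)=\vt_3(z+\frac\pi2)$ and $\vt_1(z)=-\vt_2(z+\frac\pi2)$. Since $U^\dagger$ shifts $\theta$ by $\frac\pi2$, we find that $\Pi_X^\infty$ and $\Pi_P^\infty$ project on
\begin{equation}
u=\big(\vt_3(\theta+i\eta),\,\vt_2(\theta+i\eta)\big),\qquad
u'=\big(\vt_3(\theta+\tfrac\pi2+i\eta'),\,\vt_2(\theta+\tfrac\pi2+i\eta')\big),
\end{equation}
where $\eta=\sigma(\phi-\frac14)$ and $\eta'=\sigma(\phi'-\frac14)$. Therefore
\begin{equation}
\Pi_X^\infty\Pi_P^\infty\Pi_X^\infty=f\,\Pi_X^\infty,\qquad f=\frac{|\langle u|u'\rangle|^2}{|u|^2\,|u'|^2}.\label{fdef}
\end{equation}

Two integers of equal parity can be written as $m+m'$ and $m-m'$. This gives the classical identity
\begin{equation}
\vt_3(z)\vt_3(w)+\vt_2(z)\vt_2(w)=\Theta(z+w)\,\Theta(z-w),\label{add}
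\end{equation}
where, by the triple product formula,
\begin{equation}
\Theta(z)\equiv\sum_{m\in\Z}q^{m^2/2}e^{imz}=\prod_{m\ge0}2q^{m+1/2}(1-q^{m+1})\big[\cosh\sigma(m+\tfrac12)+\cos z\big].\label{triple}
\end{equation}
We put $v=2\theta$ and $\eta_\pm=\eta\pm\eta'$. Reading eq.~(\ref{add}) first from left to right and then from right to left, and using $\vt_2(\frac\pi2)=0$, we obtain
\begin{align}
|\langle u|u'\rangle|^2&=\big|\Theta(v+\tfrac\pi2-i\eta_-)\big|^2\,\big|\Theta(\tfrac\pi2+i\eta_+)\big|^2\nonumber\\
&=\big[\vt_4(v)\vt_3(i\eta_-)-\vt_1(v)\vt_2(i\eta_-)\big]\,\vt_4(0)\vt_3(i\eta_+),\label{num}\\
|u|^2|u'|^2&=\Theta(v)\Theta(v+\pi)\,\Theta(2i\eta)\Theta(2i\eta')\nonumber\\
&=\vt_4(v)\vt_4(0)\,\big[\vt_3(i\eta_+)\vt_3(i\eta_-)+\vt_2(i\eta_+)\vt_2(i\eta_-)\big].\label{den}
\end{align}
We recall that $\vt_1(v)/\vt_4(v)=\sqrt k\,\sn(2Kv/\pi,k)$, where $k=\vt_2(0)^2/\vt_3(0)^2$ and $K=\frac\pi2\vt_3(0)^2$. The product formula for this quotient \cite{WW} shows that it is a meromorphic function of $\lambda=\sin v$, with poles only at $\lambda=\pm i\sinh\sigma(m+\frac12)$. Thus $f$ is a function of $J_\infty$ to which eq.~(\ref{fJ}) applies. Eqs.~(\ref{fJ}), (\ref{Pi}) and (\ref{fdef}) now give our first result.

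\begin{theorem}\label{th1}
For all $0<\eps<1$, all self-adjoint extensions $\phi,\phi'$ and all cuts $X_0,P_0$, the operator $\Gamma-\Pi_Xf(J)\Pi_X$ is trace class, where
\begin{equation}
f(\sin v)=\frac{1-r_-\sqrt k\,\sn(2Kv/\pi,k)}{1+r_+r_-},\qquad
r_\pm=\frac{\vt_2(i\eta_\pm)}{\vt_3(i\eta_\pm)}=\frac{\sum_{m\in\Z}q^{(m+1/2+\eta_\pm/\sigma)^2}}{\sum_{m\in\Z}q^{(m+\eta_\pm/\sigma)^2}}.\label{fgen}
\end{equation}
\end{theorem}

Poisson summation gives $r_\pm=1+O(e^{-\pi^2/\sigma})$ as $\sigma\to0$, uniformly in $\phi$ and $\phi'$. Hence the choice of extensions changes $f$ only by $O(e^{-\pi^2/\sigma})$, which is invisible at every order in $\eps$.

A mass can be included in the same way. For $H=cP\tau_3+mc^2\tau_1$, with Pauli matrices $\tau_i$, the projection on negative energies differs from $\mathrm{diag}(\Pi_P,1-\Pi_P)$ by $O(mc/|P|)$ on each eigenspace of $P$. The eigenvalues of $P$ grow exponentially, so the difference is trace class. Theorem \ref{th1} therefore holds for a Dirac field of any mass, with $f$ replaced by $\mathrm{diag}(f,1-f)$. In all these cases, the deviations from the formula have a finite sum over any orthonormal family of wedge modes. We do not claim that this sum is small in general.

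For the massless field with symmetric extensions and $X_0=P_0=0$, the remainder vanishes. Indeed, by eq.~(\ref{Jpos}) both $\Pi_X$ and $\Pi_P$ commute with $J$. Thus $\Gamma-\Pi_Xf(J)\Pi_X$ is a compact self-adjoint operator that commutes with $J$. If it were not zero, it would have a finite-dimensional eigenspace invariant under $J$. Then $J$ would have an eigenvector, which we excluded in section \ref{sec2}.

In this case $\eta_-=0$ and $\eta_+=\sigma/2$, so $r_-=\sqrt k$ and $r_+=1/\sqrt k$. It follows that $1-f(\lambda)=f(-\lambda)$. Eqs.~(\ref{num}) and (\ref{den}) then give $(1-f)/f=\Theta(v-\frac\pi2)^2/\Theta(v+\frac\pi2)^2$, which we evaluate with eq.~(\ref{triple}). We arrive at the EGUP form of the Bisognano--Wichmann theorem.

\begin{theorem}\label{th2}
For all $0<\eps<1$ and the symmetric extensions, the boost $B$ preserves the wedge and the vacuum of the massless field. On the wedge,
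\begin{equation}
\Gamma=\frac12\left[1-k\,\sn\Big(\frac{2K}{\pi}\arcsin J,\,k\Big)\right]=\frac{1}{1+e^{W(J)}},\label{main}
\end{equation}
where
\begin{equation}
W(\lambda)=4\sum_{m=0}^\infty\artanh\frac{\lambda}{\cosh\sigma(m+\frac12)}.\label{W}
\end{equation}
\end{theorem}

Thus the wedge is in exact thermal equilibrium for the Hamiltonian $W(J)$. For the left-moving field, $\Gamma$ is replaced by $1-\Gamma$ and $J$ by $-J$, so the same law holds. Since $t_r\to\frac12$ as $r\to\infty$, the spectrum of $J$ on the wedge is $[-1,1]$, and $\Gamma$ has the continuous spectrum $[\frac{1-k}2,\frac{1+k}2]$. The entanglement entropy across the horizon is therefore infinite, although the algebra has both an ultraviolet and an infrared scale.

Theorem \ref{th2} also justifies eq.~(\ref{B}). Let $O$ be any bounded operator that commutes with $\Pi_X$ and $\Pi_P$. It commutes with $\Gamma$, and hence with $J$ on the wedge, because $W$ is strictly increasing. By eq.~(\ref{Jpos}) the vector $e_{1/2}$ is cyclic for $J$ on the wedge, so $O$ is a function of $J$ there. If $O$ connects only equal or neighbouring positions, then $Oe_{1/2}$ is a combination of $e_{1/2}$ and $Je_{1/2}$, and this function is affine. Up to a scale and an additive constant, $B$ is therefore the only such nearest-neighbour generator on the wedge.

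\section{Unruh temperature in the EGUP}\label{sec4}

To assign a temperature, we must relate $B$ to the energy measured by an observer. We read the redshift from the classical function $B=XP/F$. For $\beta|P|\ll1$ it equals $LP$, where
\begin{equation}
L=\frac{X}{1+\alpha^2X^2}=\frac{\sin2\alpha\ell}{2\alpha},\qquad\ell=\frac{\arctan\alpha X}{\alpha},
\end{equation}
and $\ell$ is the coordinate conjugate to $P$. This is the generator of $\tau$ translations in the metric $-L^2d\tau^2+d\ell^2$, the static patch of de Sitter space with radius $1/2\alpha$. A static observer has the acceleration $a=c^2|\partial_\ell L|/L$, so that $c^4/L^2=a^2+4\alpha^2c^4$. We define the energy measured by this observer as $E=cB/L$. This definition completes our model, and it was not needed in section \ref{sec3}.

The natural temperature scale is then
\begin{equation}
T_*\equiv\frac{\hbar c}{2\pi k_BL}=\sqrt{T_U^2+\Big(\frac{\hbar c\alpha}{\pi k_B}\Big)^2},\qquad T_U=\frac{\hbar a}{2\pi k_Bc}.\label{Tstar}
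\end{equation}
This is the Deser--Levin temperature \cite{DL} for $\Lambda/3=4\alpha^2$. Note that this relation between $\alpha$ and $\Lambda$ is read from $B$, and it differs from the convention $\alpha^2=|\Lambda|/3$ of \cite{HFCL}. By eq.~(\ref{J}), the spectral variable of $J$ is
\begin{equation}
\lambda=\frac{E}{E_{max}},\qquad E_{max}=\frac{\pi k_BT_*}{\sinh(\sigma/2)}.
\end{equation}
We define the temperature by detailed balance, $f/(1-f)=e^{-E/k_BT}$. Theorem \ref{th2} gives the Unruh temperature in the EGUP as
\begin{equation}
\boxed{\;T^{EGUP}(E)=T_*\,\frac{\pi\lambda}{4\sinh(\sigma/2)}\left[\sum_{m=0}^\infty\artanh\frac{\lambda}{\cosh\sigma(m+\frac12)}\right]^{-1}.\;}\label{T}
\end{equation}

The function $W(\lambda)/\lambda$ is a power series in $\lambda^2$ with positive coefficients. Hence $T^{EGUP}$ is strictly decreasing in $|E|$. Its largest value is $\gamma T_*$, where
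\begin{equation}
\gamma\equiv\frac{\pi}{4\sinh(\sigma/2)\sum_{m\ge0}\sech\sigma(m+\frac12)}.\label{gamma}
\end{equation}
We sum the inequality
\begin{equation}
\int_{m\sigma}^{(m+1)\sigma}\sech y\,dy=2\arctan\frac{\sinh(\sigma/2)}{\cosh\sigma(m+\frac12)}<\frac{2\sinh(\sigma/2)}{\cosh\sigma(m+\frac12)}
\end{equation}
over $m\ge0$. The left side adds up to $\pi/2$, so $\gamma<1$. For the smallest value, we use $\artanh(\sech y)=2\sum_{r\ \mathrm{odd}}e^{-ry}/r$ and $\sinh ry\ge r\sinh y$, with $r=1,3,5,\dots$. We find
\begin{equation}
\sinh(\sigma/2)\,W(1)=4\sum_{r\ \mathrm{odd}}\frac{\sinh(\sigma/2)}{r\sinh(r\sigma/2)}<4\sum_{r\ \mathrm{odd}}\frac1{r^2}=\frac{\pi^2}{2}.\label{edge}
\end{equation}
Therefore, for all $0<\eps<1$ and $|E|\le E_{max}$,
\begin{equation}
\frac2\pi\,T_*<T^{EGUP}(E)<T_* .\label{bounds}
\end{equation}
Both constants are sharp. As $\sigma\to0$, the sum in eq.~(\ref{gamma}) becomes a Riemann sum and $\gamma\to1$, while the left side of eq.~(\ref{edge}) tends to $\pi^2/2$ by dominated convergence.

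Next, we examine small deformations. For $|v|<\pi/2$, eq.~(\ref{W}) gives
\begin{equation}
\frac{d}{dv}W(\sin v)=2\sum_{s\in\Z+1/2}\mathrm{Re}\,\sech(\sigma s+iv).
\end{equation}
We apply Poisson summation with $\int e^{i\omega y}\sech(y+iv)\,dy=\pi e^{\omega v}\sech(\pi\omega/2)$, integrate over $v$, and put $v=\sigma\nu$. We obtain
\begin{equation}
W(\sin\sigma\nu)=2\pi\nu+2\sum_{l\ge1}\frac{(-1)^l\sinh2\pi l\nu}{l\cosh(\pi^2l/\sigma)}.
\end{equation}
At fixed $\nu$, it follows that $T^{EGUP}/T_*=\sin\sigma\nu/[2\nu\sinh(\sigma/2)]+O(e^{-\pi^2/\sigma})$. Since $\sigma=2\eps+O(\eps^3)$ and $2\pi\nu=E/k_BT_*+O(\eps^2)$, we have at fixed $E/k_BT_*$
\begin{equation}
T^{EGUP}(E)=T_*\left[1-\frac{(\hbar\alpha\beta)^2}{6}\left(1+\Big(\frac{E}{\pi k_BT_*}\Big)^2\right)+O(\eps^4)\right].\label{small}
\end{equation}
Taking $\alpha\to0$, $\beta\to0$, or both, at fixed $a$ and $E$, we find
\begin{equation}
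T^{GUP}=T_U,\qquad T^{EUP}=T_*,\qquad T^{HUP}=T_U .
\end{equation}
The first limit agrees with the survival of the Hawking effect in \cite{BGLS}, and the second reproduces the Deser--Levin law.

The estimate of \cite{HFCL} reads, in our notation,
\begin{equation}
T\approx T_U\left[1+\frac{\alpha^2}{9}\Big(\frac{\hbar c}{k_BT_U}\Big)^2+\frac94(\hbar\beta)^2\Big(\frac{k_BT_U}{\hbar c}\Big)^2+\frac{\eps^2}{2}\right].
\end{equation}
Eq.~(\ref{Tstar}) confirms the form of its second term, with $1/9$ replaced by $1/2\pi^2$. The third term is absent from our result, for a simple reason. The rescaling $X\to\mu X$, $P\to P/\mu$ preserves the wedge and the vacuum, while it sends $(\alpha,\beta)$ to $(\alpha/\mu,\mu\beta)$. The wedge state can thus depend on the deformation only through $\alpha\beta$. Finally, the mixed term in eq.~(\ref{small}) is negative and depends on the energy.

One convention enters these formulas. If the factors $F^{-1/2}$ in eq.~(\ref{B}) are replaced by $F^{-t}$ and $F^{t-1}$ and the Hermitian part is taken, then $B$ is multiplied by $\cosh\sigma(1-2t)$, and so are $E$ and $T^{EGUP}$. The constant $-\eps^2/6$ in eq.~(\ref{small}) and the bounds (\ref{bounds}) refer to our normalization. Theorems \ref{th1} and \ref{th2}, the energy dependent term in eq.~(\ref{small}), and the sharp bound $2/\pi<T^{EGUP}(E)/T^{EGUP}(0)\le1$ do not depend on this choice.

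\section{Mass-temperature, specific heat and entropy functions in the EGUP}\label{sec5}

In this section, we consider the outgoing radial modes of a massless fermion on a Schwarzschild black hole of mass $M$, and we neglect backscattering and backreaction. Let $X$ be the Kruskal null coordinate on which these modes depend, with the exterior at $X>0$. The Unruh state fills the modes with $P<0$, and Schwarzschild time translations act as dilations of $X$ at the rate $\kappa=c^3/4GM$ \cite{Unruh}. We assume that the EGUP holds for this pair $X,P$, and take $E=\kappa B$ as the energy at infinity. The normalization of $X$ is irrelevant, because only $\alpha\beta$ enters. The emitted spectrum is then given by eq.~(\ref{main}), and its temperature by eq.~(\ref{T}) with $T_*$ replaced by $T_H=\hbar c^3/(8\pi Gk_BM)$.

We use the zero frequency temperature $T=\gamma T_H$ in the first law $c^2dM=T\,dS$. The mass-temperature function is
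\begin{equation}
M^{EGUP}=\gamma M^{HUP},\qquad M^{HUP}=\frac{\hbar c^3}{8\pi Gk_BT}.
\end{equation}
From $C=c^2\,dM/dT$ we obtain the specific heat,
\begin{equation}
C^{EGUP}=\gamma\,C^{HUP},\qquad C^{HUP}=-\frac{c^2}{T}M^{HUP}.
\end{equation}
Integrating the first law with $S=0$ at $M=0$, we find the entropy,
\begin{equation}
S^{EGUP}=\frac{4\pi Gk_BM^2}{\gamma\hbar c}=\gamma\,S^{HUP},\qquad S^{HUP}=\frac{c^2}{2T}M^{HUP}.
\end{equation}
At a given temperature, all three functions are thus multiplied by the same factor. The bound $\sech y<2e^{-y}$ in eq.~(\ref{gamma}), together with section \ref{sec4}, gives
\begin{equation}
\frac\pi4<\gamma<1,\qquad\gamma=1-\frac{(\hbar\alpha\beta)^2}{6}+O(\eps^4).
\end{equation}
In the GUP and EUP limits, $\gamma=1$. If we use an average of $T^{EGUP}(E)$ with a fixed weight in $E/E_{max}$ instead, $\gamma$ is replaced by another mass independent number between $2/\pi$ and $1$.

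In contrast with \cite{HFCL}, there is no minimal temperature, the mass has no minimum, the specific heat is always negative, and the entropy has no logarithmic term. Moreover, the spectrum depends on $E$ and $M$ only through $EM$, so the radiated power is proportional to $M^{-2}$. Within these assumptions, the EGUP does not stop the evaporation.

\section{Conclusion}\label{sec6}

In this paper, we computed the vacuum seen in a Rindler wedge directly from the EGUP commutator. For a massless fermion and the symmetric extensions, the wedge state is given exactly by an elliptic function of a bounded boost generator, for every allowed value of the deformation. Other extensions change this function by an exponentially small amount and add a trace class term. A mass or a shift of the horizon adds only a trace class term.

The Unruh temperature follows in closed form. It reduces to the Deser--Levin temperature when either deformation is removed, and it is lowered by a factor between $2/\pi$ and $1$ when both are present. For $\hbar\beta$ of the order of the Planck length and $1/\alpha$ of the order of the Hubble radius, the relative correction at thermal energies is about $10^{-122}$. The black hole functions acquire a constant factor, so a minimal temperature and a minimal mass are not consequences of the EGUP alone. These results concern free fermions with deformed one-particle operators. We have not treated bosons, a deformation of the transverse directions, or a deformation of the field commutators as in \cite{SBLC}.

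\end{document}
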